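\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\title[Fano indices of threefolds with isolated singularities]
{A short proof of the sharp bound for Fano indices of threefolds with isolated canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\qQ}{\mathrm{q}_{\mathbb{Q}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof, using neither a computer nor foliations, of the theorem of Jiang and Liu that a $\mathbb Q$-factorial weak Fano $3$-fold with isolated canonical singularities has $\mathbb Q$-Fano index at most $61$. We also show that the bound is attained.
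\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$, and our terminology is that of \cite{KM}.

Let $X$ be a \emph{weak Fano} variety, that is, a normal projective variety with $-K_X$ nef and big, and assume that its singularities are canonical. The divisibility of $-K_X$ is measured by the \emph{$\mathbb Q$-Fano index}
\[
 \qQ(X)\coloneqq\max\{q\mid -K_X\sim_{\mathbb Q}qA \text{ for some } A\in\Cl(X)\}.
\]
For terminal Fano $3$-folds the largest index is $19$ (see \cite{Su,Pr}). Wang \cite[Conjecture~3.7]{Wang} predicted that it is $66$ for canonical ones. Jiang and Liu first settled the case of isolated singularities, with a better bound.

\begin{thm}[\cite{JL1}]\label{thm.main}
If $X$ is a $\mathbb Q$-factorial weak Fano $3$-fold with at worst isolated canonical singularities, then $\qQ(X)\le 61$.
\end{thm}

Their proof starts from the Kawamata--Miyaoka type inequality of \cite{JLL} and a computer search through Reid baskets, which leaves the indices $67$ and $71$. To exclude these, they construct an algebraically integrable foliation of rank $2$, estimate the ramification of its family of leaves, and study linear systems on a Hirzebruch model of a general leaf. This step also needs Kawakita's results on the index of canonical singularities. In \cite{JL2} they prove Wang's bound for all canonical weak Fano $3$-folds, again by a computer search and foliations of rank $2$. The Kawamata--Miyaoka type inequality has since been sharpened in \cite{Liu}, but the two exceptional cases satisfy the sharper inequality as well.

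The purpose of this paper is to give a simpler proof of Theorem~\ref{thm.main}. The following example, which we have not seen elsewhere, shows that the theorem is optimal. It realizes the numerical candidate of index $61$ in \cite[Table~1]{JL1}.

\begin{ex}
Consider the hypersurface of degree $66$
\[
 V=\{y_0y_4+y_1^{11}+y_2^3+y_3^2=0\}\subset\mathbb P(5,6,22,33,61).
\]
Its affine cone is smooth away from the origin. The points of $V$ with non-trivial stabilizer are the $y_0$-point, one point on each of the lines with coordinates $(y_1,y_2)$, $(y_1,y_3)$, $(y_2,y_3)$, and the $y_4$-point. They are isolated quotient singularities, of respective types
\[
 \tfrac15(1,2,3),\quad \tfrac12(1,1,1),\quad \tfrac13(2,1,1),\quad
 \tfrac1{11}(5,6,6),\quad \tfrac1{61}(6,22,33).
\]
In particular $V$ is $\mathbb Q$-factorial. The first four points are terminal. The last is a Gorenstein quotient singularity, hence canonical. Adjunction gives $\cO_V(-K_V)\cong\cO_V(61)$, so $V$ attains the bound.
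\end{ex}

Our proof rests on two observations. First, a quadratic residue condition replaces the computer search. After a small table, which can be checked by hand, it shows that an index above $61$ forces the basket to have local indices $2,3,5,11$ (see \S\,\ref{sec.basket}). Second, in that case there are prime divisors $D_5,D_6$ of degrees $5,6$, and a logarithmic $1$-form with poles along $D_5+D_6$ shows that the minimal slope of $\cT_X$ is at least $11$. This already contradicts Bogomolov's inequality (see \S\,\ref{sec.ruling}), so the geometry of leaves and Kawakita's results are not needed.

We keep three things from \cite{JL1}: the reduction to Picard number $1$, the idea of rounding down pullbacks to obtain a Riemann--Roch formula (\S\,\ref{sec.rr}), and the use of that formula to find $D_5$ and $D_6$. The inequality of \S\,\ref{sec.km} is a form of the one in \cite{JLL}. We prove all of these here, and no result of \cite{JL1,JL2,JLL,Liu} is assumed.

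\section{Preliminaries}

\subsection{Singularities}\label{sub.sing}

Let $X$ be a $\mathbb Q$-factorial projective $3$-fold with canonical singularities. For a Weil divisor $D$ we write $\chi(D)$ and $h^0(D)$ for $\chi(X,\cO_X(D))$ and $h^0(X,\cO_X(D))$. The sheaf $\cO_X(D)$ is Cohen--Macaulay, and $H^i(X,\cO_X(D))$ is dual to $H^{3-i}(X,\cO_X(K_X-D))$ \cite[Corollary~5.25, Theorem~5.71]{KM}. We use Kawamata--Viehweg vanishing in the following form: if $g\colon X\to Z$ is projective and $D-K_X$ is $g$-nef and $g$-big, then $R^ig_*\cO_X(D)=0$ for $i>0$ \cite[Theorem~1-2-5, Remark~1-2-6]{KMM}.

An exceptional divisor over $X$ is \emph{crepant} if its discrepancy is $0$. There are finitely many of them. Every curve in the singular locus is the center of one, because terminal $3$-fold singularities are isolated. By \cite[Corollary~1.4.3]{BCHM} they can be extracted one at a time. This gives projective birational morphisms
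\begin{equation}\label{eq.tower}
 Y=X_l\xrightarrow{g_l}X_{l-1}\longrightarrow\cdots\xrightarrow{g_1}X_0=X
\end{equation}
of $\mathbb Q$-factorial varieties such that $Y$ is terminal, $K_{X_j}=g_j^*K_{X_{j-1}}$, and $g_j$ has exactly one exceptional prime divisor $E_j$. As $X_{j-1}$ is $\mathbb Q$-factorial, $-E_j$ is $g_j$-ample and $E_j$ is the whole exceptional locus \cite[Lemma~2.62]{KM}. In particular, $Y\to X$ is an isomorphism over the smooth locus of $X$.

\subsection{Fano index}

We shall work in the following situation.

\begin{setting}\label{setting}
$X$ is a $\mathbb Q$-factorial projective $3$-fold of Picard number $1$ with at worst isolated canonical singularities, and $-K_X$ is ample. Its smooth locus is $U$. The ample Weil divisor $A$ generates the infinite cyclic group $\Cl(X)/{\equiv}$, and the \emph{degree} of a Weil divisor $D$ is defined by $D\equiv(\deg D)A$. We put
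\[
 q\coloneqq\deg(-K_X),\qquad d\coloneqq -K_X\cdot A^2>0.
\]
\end{setting}

\begin{lem}[{cf. \cite[\S\,2.2]{JL1}}]\label{lem.reduction}
Let $X'$ be a $\mathbb Q$-factorial weak Fano $3$-fold with at worst isolated canonical singularities and $\qQ(X')>3$. Then there is an $X$ as in Setting~\ref{setting} with $q\ge\qQ(X')$.
\end{lem}

\begin{proof}
A $K_{X'}$-MMP ends with a Mori fiber space $X\to T$, where $X$ is $\mathbb Q$-factorial and canonical. Pushing forward gives $-K_X\sim_{\mathbb Q}\qQ(X')B$ for a Weil divisor $B$.

Each step of the MMP strictly increases the discrepancies of the divisors centered in the locus that it modifies \cite[Lemma~3.38]{KM}. So after the step this locus contains no center of a crepant divisor, and hence no curve of singularities. Thus $X$ has isolated singularities.

If $\dim T>0$, a general fiber $F$ therefore lies in the smooth locus of $X$. It is $\mathbb P^1$ or a smooth del Pezzo surface, and $-K_F\equiv\qQ(X')B|_F$ with $B|_F$ Cartier. Since $\deg(-K_F)=2$ or $K_F^2\le 9$ respectively, this contradicts $\qQ(X')>3$. So $T$ is a point and $q=\qQ(X')\deg B\ge \qQ(X')$.
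\end{proof}

\subsection{Reid's basket and formula}

Let $X$ be as in Setting~\ref{setting}, and fix a tower \eqref{eq.tower}. Choose a resolution $\pi\colon W\to X$ which factors through $Y$ and is an isomorphism over $U$. Put $c_2(X)\cdot c_1(X)\coloneqq c_2(W)\cdot\pi^*(-K_X)$. For a divisor $M$ on $Y$, the number $c_2(Y)\cdot M$ is likewise computed on $W$.

Reid \cite[(10.2), (10.3)]{Re} attaches to $Y$ a finite \emph{basket} of pairs $(r_i,b_i)$ of coprime integers with $0<b_i<r_i$, possibly with repetitions, such that
\begin{equation}\label{eq.24}
 c_2(X)\cdot c_1(X)=24-\sum_i\Bigl(r_i-\frac1{r_i}\Bigr)
\end{equation}
and, for every Weil divisor $M$ on $Y$,
\begin{equation}\label{eq.reid}
\begin{split}
 \chi(M)={}&1+\frac{M\cdot(M-K_Y)\cdot(2M-K_Y)+c_2(Y)\cdot M}{12}\\
 &+\sum_i\Biggl(-k_i\frac{r_i^2-1}{12r_i}
 +\sum_{j=0}^{k_i-1}\frac{\overline{jb_i}\,(r_i-\overline{jb_i})}{2r_i}\Biggr).
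\end{split}
\end{equation}
Here we have used $\chi(\cO_Y)=1$. The bar denotes the residue in $\{0,\dots,r_i-1\}$. The integer $k_i\ge0$ is such that $M\sim k_iK_Y$ near the point of $Y$ giving rise to $(r_i,b_i)$; it exists by \cite[Corollary~5.2]{Ka88}. We write $\mathcal R_X$ for the collection of the $r_i$.

\section{A Kawamata--Miyaoka type inequality}\label{sec.km}

Keep Setting~\ref{setting}. The slope of a torsion-free sheaf $\mathcal G$ is $\deg c_1(\mathcal G)/\rank\mathcal G$. Let
\[
 \mu_1\ge\mu_2\ge\mu_3,\qquad \mu_1+\mu_2+\mu_3=q,
\]
be the slopes of the Harder--Narasimhan factors of $\cT_X$, each repeated as often as the rank of the factor. The use of this filtration to bound Fano $3$-folds goes back to Kawamata \cite{Ka92}.

Part (1) of the next lemma is known from \cite[Proposition~3.8]{LL} and \cite[Proposition~3.6]{JLL}. We obtain it without foliation theory, from a derivation of negative degree as in Mori--Sumihiro \cite{MS} and Wahl \cite{Wahl}.

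\begin{lem}\label{lem.rankone}
Let $L$ be a Weil divisor on $X$ of positive degree.
\begin{enumerate}
\item If there is a non-zero map $v\colon\cO_X(L)\to\cT_X$, then $\deg L\le q/2$.
\item There is no non-zero map $\cT_X\to\cO_X(-L)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\mathcal L=\cO_U(L)$. Since $\cO_X(-L)$ has depth $3$ at the finitely many points of $X\setminus U$, duality and vanishing give
\[
 H^1(U,\mathcal L^{-1})=H^1(X,\cO_X(-L))=H^2(X,\cO_X(K_X+L))^*=0.
\]
Consider the Atiyah sequence $0\to\cO_U\to\mathcal D\to\cT_U\to0$, where $\mathcal D$ is the sheaf of degree $0$ derivations of $\bigoplus_{j\in\mathbb Z}\mathcal L^j$. By the above, $v$ lifts to a section of $\mathcal D\otimes\mathcal L^{-1}$, that is, to a derivation $\delta$ of degree $-1$. The ring
\[
 R=\bigoplus_j H^0(U,\mathcal L^j)=\bigoplus_j H^0(X,\cO_X(jL))
\]
vanishes in negative degrees, so $\delta^{j+1}R_j=0$. Hence $\exp(t\delta)\colon R\to R[t]$ is a ring homomorphism which sends $R_j$ to polynomials of degree at most $j$ in $t$.

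Let $x\in U$ be very general, so that in particular $v(x)\ne0$. Trivializing $\mathcal L$ at $x$ and evaluating there turns $\exp(t\delta)$ into a homomorphism $\phi\colon R\to\mathbb C[t]$. Choose $m$ such that $mL$ is very ample, and embed $X$ by a basis $s_0,\dots,s_e$ of $R_m$. The polynomials $\phi(s_i)$ have degree at most $m$ and satisfy the homogeneous equations of $X$. They define a morphism $\mathbb P^1\to X$ which sends $0$ to $x$ with tangent vector $v(x)$. Its image is therefore a rational curve $C$ with $L\cdot C\le1$.

The strict transform $C'\subset W$ passes through a very general point, so it is free \cite[Theorem~II.3.11]{Ko}, and $-K_W\cdot C'\ge2$. The divisor $K_W-\pi^*K_X$ is effective and does not contain $C'$. Hence
\[
 2\le -K_X\cdot C=\frac{q}{\deg L}\,L\cdot C\le\frac q{\deg L}.
\]

(2) Such a map would stay non-zero on a general very ample surface $S$, which is smooth and lies in $U$. It vanishes on $\cT_S$, since $H^0(S,\Omega_S^1(-L))=0$ by Akizuki--Nakano vanishing. So it induces a non-zero map from the ample normal bundle $\cO_S(S)$ to $\cO_S(-L)$, which is impossible.
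\end{proof}

\begin{prop}\label{prop.km}
We have $0\le\mu_3\le\mu_1\le q/2$ and
\begin{equation}\label{eq.km}
 \frac{c_2(X)\cdot c_1(X)}{d}\ \ge\ \frac{q^2}4+\mu_3\Bigl(\frac q2-\mu_3\Bigr)\ \ge\ \frac{q^2}4 .
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\mu_1>q/2$. The first Harder--Narasimhan factor is saturated in $\cT_X$, hence reflexive. It cannot have rank $3$, and by Lemma~\ref{lem.rankone}(1) it cannot have rank $1$. If it has rank $2$, the quotient has degree $q-2\mu_1<0$, contrary to Lemma~\ref{lem.rankone}(2). So $\mu_1\le q/2$, and then $\mu_3\ge q-2\mu_1\ge0$.

Take a general $S\in|{-mK_X}|$ with $m$ large and divisible. Then $S$ is smooth and lies in $U$, so $c_2(\cT_X|_S)=m\,c_2(X)\cdot c_1(X)$. Also $A^2\cdot S=md$. By Flenner's theorem \cite[Theorem~7.1.1]{HL}, each Harder--Narasimhan factor $\mathcal G$ restricts to a semistable torsion-free sheaf on $S$. If $\mathcal G$ has rank $\rho$ and slope $\mu$, then Bogomolov's inequality \cite[Theorem~3.4.1]{HL} reads
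\[
 c_2(\mathcal G|_S)\ge\frac{\rho-1}{2\rho}\,c_1(\mathcal G|_S)^2=\binom\rho2\mu^2md.
\]
The Whitney formula now gives
\begin{align*}
 \frac{c_2(X)\cdot c_1(X)}d&\ge\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3\\
 &=\frac{q^2}4+\mu_3\Bigl(\frac q2-\mu_3\Bigr)+\Bigl(\frac q2-\mu_1\Bigr)\Bigl(\frac q2-\mu_2\Bigr),
\end{align*}
and the last two terms are non-negative.
\end{proof}

\section{A Riemann--Roch formula}\label{sec.rr}

The following is the case of the formula of \cite[\S\,4]{JL1} that we need, and the proof follows their method. We shall not need to know how the $x_i$ depend on $D$.

\begin{prop}\label{prop.rr}
In Setting~\ref{setting}, let $D$ be a Weil divisor of degree $s$. Then there are integers $0\le x_i<r_i$ such that
\begin{equation}\label{eq.rr}
 \chi(D)+\chi(-D)=2+\frac{s^2d}2-\sum_i\frac{x_i(r_i-x_i)}{2r_i}.
\end{equation}
In particular,
\begin{equation}\label{eq.int}
 s^2d+\sum_i\frac{x_i^2}{r_i}\in\mathbb Z.
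\end{equation}
For $D=K_X$ one can take $x_i=b_i$. If $|s|<q$, then the left side of \eqref{eq.rr} equals $h^0(D)+h^0(-D)$.
\end{prop}

\begin{proof}
In the tower \eqref{eq.tower}, put $M_0=D$ and
\[
 M_j=\lfloor g_j^*M_{j-1}\rfloor=g_j^*M_{j-1}-a_jE_j,\qquad 0\le a_j<1.
\]
Then $g_{j*}\cO_{X_j}(M_j)=\cO_{X_{j-1}}(M_{j-1})$. The higher direct images vanish because $M_j-K_{X_j}$ is $g_j$-nef and $g_j$ is birational. So $M\coloneqq M_l$ satisfies $\chi(M)=\chi(D)$. Since $g_j^*K_{X_{j-1}}=K_{X_j}$ is integral, the same construction takes $D+K_X$ to $M+K_Y$. Hence $\chi(M+K_Y)=\chi(D+K_X)=-\chi(-D)$.

Subtracting the formulas \eqref{eq.reid} for $M$ and $M+K_Y$, with $x_i\coloneqq\overline{k_ib_i}$, we get
\[
 \chi(D)+\chi(-D)=-\frac{M^2\cdot K_Y}2+\frac{c_2(X)\cdot c_1(X)}{12}
 +\sum_i\Bigl(\frac{r_i^2-1}{12r_i}-\frac{x_i(r_i-x_i)}{2r_i}\Bigr).
\]
A general member of a very ample multiple of $-K_X$ lies in $U$, so $-M^2\cdot K_Y=-D^2\cdot K_X=s^2d$. Now \eqref{eq.24} gives \eqref{eq.rr}, and multiplying by $2$ gives \eqref{eq.int}. If $D=K_X$, then $M=K_Y$ and we take $k_i=1$. The last assertion is Kawamata--Viehweg vanishing.
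\end{proof}

\section{Determining the basket}\label{sec.basket}

\begin{thm}\label{thm.basket}
In Setting~\ref{setting}, suppose that $q\ge62$. Then
\[
 \mathcal R_X=\{2,3,5,11\},\qquad d=\frac1{330},\qquad c_2(X)\cdot c_1(X)=\frac{1361}{330}.
\]
\end{thm}

\begin{proof}
Let $r$ be the least common multiple of the $r_i$, with $r=1$ if the basket is empty. By \eqref{eq.int} for $D=A$, the number $n\coloneqq rd$ is a positive integer and
\begin{equation}\label{eq.cong}
 n+\sum_i\frac r{r_i}\,x_i^2\equiv0\pmod r.
\end{equation}
Write $r=m_1\cdots m_k$, where $m_1<\dots<m_k$ are powers of distinct primes, and put $w(a)=a-1/a$.

We can pass from $\mathcal R_X$ to $\{m_1,\dots,m_k\}$ by moves of two kinds: splitting a member $ab$ into coprime factors $a,b\ge2$, and deleting a member $a$. These lower the sum of the values of $w$ by
\[
 (a-1)(b-1)\Bigl(1-\frac1{ab}\Bigr)\qquad\text{and}\qquad a-\frac1a
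\]
respectively. Each drop is at least $3/2$, and it exceeds $p-2$ if the member is divisible by the prime $p$. So the total drop $\varepsilon\coloneqq\sum w(r_i)-\sum w(m_j)\ge0$ has the following properties.
\begin{enumerate}
\item[(a)] If $\varepsilon<3/2$, then $\mathcal R_X=\{m_1,\dots,m_k\}$.
\item[(b)] If some $m_j$ is a prime $p$ with $\varepsilon\le p-2$, then $p$ occurs exactly once in $\mathcal R_X$ and divides no other member.
\end{enumerate}
Put $\sigma=\sum m_j$ and
\[
 N\coloneqq r\Bigl(24-\sum_j w(m_j)\Bigr)=r(24-\sigma)+\sum_j\frac r{m_j}.
\]
Since $q^2/4\ge961$, formulas \eqref{eq.24} and \eqref{eq.km} give
\begin{equation}\label{eq.N}
 N\ge961n+r\varepsilon\ge 961.
\end{equation}

\medskip
\noindent\textbf{Step 1.} \emph{The tuple $(m_1,\dots,m_k)$ appears in Table~\ref{tab.basket}.}

We have $k\le4$ because $w(2)+w(3)+w(5)+w(7)+w(11)>24$. Thus $\sum1/m_j\le\frac12+\frac13+\frac15+\frac17<\frac65$, and $N>0$ forces $\sigma\le25$.

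Suppose that $k\le3$. Let $a\le b\le c$ be the $m_j$, padded with $1$'s if necessary. By the AM--GM inequality,
\[
 N=abc\,(24-w(a)-b-c)+a(b+c)\le a\Bigl(\frac{24-w(a)}3\Bigr)^3+26a.
\]
This is less than $900$ for $a=1,2$, so $k=3$ and $a\ge3$. We also have
\[
 N\le(\sigma/3)^3\max\{24-\sigma,0\}+\sigma^2/3,
\]
which is less than $951$ for $22\le\sigma\le25$. So $\sigma\le21$, and this leaves sixteen triples. Nine are in the table. The others are
\[
 (3,4,5),\ (3,4,7),\ (3,4,11),\ (3,4,13),\ (3,5,11),\ (3,5,13),\ (3,7,11),
\]
with $N=767$, $901$, $881$, $727$, $928$, $704$, $824$, contrary to \eqref{eq.N}.

Suppose that $k=4$. As $3+5+7+11>25$, exactly one $m_j$ is even, so $\sigma$ is odd. If $\sigma=25$, then $N<r/5\le(25/4)^4/5<961$. So $\sigma\le23$, and this leaves eight quadruples. Six are in the table. The others are $(2,3,5,13)$ and $(2,3,7,11)$, with $N=823$ and $955$.

\begin{table}[ht]
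\caption{The tuples with $N\ge961$}\label{tab.basket}
\centering
$\begin{array}{lrrcc}
\hline
(m_1,\dots,m_k)& r& N& m& -r/m \bmod m\\
\hline
(3,5,7)&105&1016&7&6\\
(3,5,8)&120&1039&3&2\\
(3,7,8)&168&1109&8&3\\
(4,5,7)&140&1203&5&2\\
(4,5,9)&180&1181&4&3\\
(4,5,11)&220&999&11&2\\
(4,7,9)&252&1135&7&6\\
(5,7,8)&280&1251&8&5\\
(5,7,9)&315&1088&5&2\\
(2,3,5,7)&210&1717&7&5\\
(2,5,7,9)&630&1231&9&2\\
(3,4,5,7)&420&2489&7&3\\
(3,4,5,11)&660&1237&5&3\\
(3,5,7,8)&840&1513&5&2\\
(2,3,5,11)&330&1361&&\\
\hline
\end{array}$
\end{table}

\medskip
\noindent\textbf{Step 2.} \emph{Only the last row occurs.}

By \eqref{eq.N} we have $n=1$, except that $n=2$ is also possible when $r=420$. Moreover $\varepsilon\le(N-961)/r$. This is less than $3/2$ in all rows but three: it is less than $2$ for $r=140$, and less than $4$ for $r=210$ and $r=420$.

Consider a row other than the last, and the number $m$ listed in it. By (a), or by (b) in the three rows just mentioned, $m$ occurs once in $\mathcal R_X$ and is coprime to the other members. So \eqref{eq.cong} gives $n+(r/m)x^2\equiv0\pmod m$ for some $x$, and $-nr/m$ is a square modulo $m$. But no entry in the last column is a square modulo $m$. For $r=420$ and $n=2$ the residue is $6$ modulo $7$, again not a square.

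Hence $r=330$ and $n=1$. By (a) we have $\mathcal R_X=\{2,3,5,11\}$, and \eqref{eq.24} gives the value of $c_2(X)\cdot c_1(X)$.
\end{proof}

\section{Ruling out the exceptional basket}\label{sec.ruling}

We first describe the divisors of small degree, as in \cite[\S\,6]{JL1}.

\begin{lem}\label{lem.small}
In Setting~\ref{setting}, suppose that $q\ge62$. Then $q\ge67$ and $\Cl(X)=\mathbb ZA$. Moreover, there are prime divisors $D_5\sim5A$ and $D_6\sim6A$ such that the only non-zero effective Weil divisors of degree at most $11$ are
\[
 D_5,\qquad D_6,\qquad 2D_5,\qquad D_5+D_6.
\]
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop.rr} to a divisor $D$ of degree $s$. By Theorem~\ref{thm.basket} we may label the $x_i$ by the primes $2,3,5,11$, and \eqref{eq.int} becomes
\[
 s^2+165x_2^2+110x_3^2+66x_5^2+30x_{11}^2\equiv0\pmod{330}.
\]
Reducing modulo each prime $p$, we find
\begin{equation}\label{eq.x}
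 x_p\equiv\begin{cases}\pm s\pmod p&\text{if } p=2,3;\\ \pm2s\pmod p&\text{if } p=5,11.\end{cases}
\end{equation}
The signs do not affect $x_p(p-x_p)$, so the right side of \eqref{eq.rr} depends only on $s$.

For $D=K_X$ all the $x_p$ are non-zero. So $q$ is coprime to $330$, and hence $q\ge67$.

For $s=0$ all the $x_p$ vanish. So $h^0(D)+h^0(-D)=2$, which forces $D\sim0$. Thus $\Cl(X)=\mathbb ZA$.

For $1\le s\le11$, formula \eqref{eq.rr} reads
\[
 660\,h^0(sA)=1320+s^2-t_2-t_3-t_5-t_{11},\qquad t_p\coloneqq\frac{330}p\,x_p(p-x_p),
\]
and \eqref{eq.x} gives the following values.
\[
\begin{array}{c|rrrrrrrrrrr}
s&1&2&3&4&5&6&7&8&9&10&11\\
\hline
t_2&165&0&165&0&165&0&165&0&165&0&165\\
t_3&220&220&0&220&220&0&220&220&0&220&220\\
t_5&396&264&264&396&0&396&264&264&396&0&396\\
t_{11}&540&840&900&720&300&300&720&900&840&540&0\\
\hline
h^0(sA)&0&0&0&0&1&1&0&0&0&1&1
\end{array}
\]
Let $D_5$ and $D_6$ be the unique members of $|5A|$ and $|6A|$. They are prime because every prime divisor has degree at least $5$. The unique members of $|10A|$ and $|11A|$ are then $2D_5$ and $D_5+D_6$.
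\end{proof}

The next lemma takes the place of the study of foliations in \cite{JL1}, where the number $5+6$ arises from the ramification of a family of leaves.

\begin{lem}\label{lem.log}
In Setting~\ref{setting}, suppose that $q\ge62$. Then $\mu_3\ge11$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem.small} there is a rational function $\varphi$ with divisor $6D_5-5D_6$. On $U$, the form $\mathrm d\varphi/\varphi$ has simple poles along $D_5$ and $D_6$, with residues $6$ and $-5$, and no other poles. It therefore defines a map of reflexive sheaves
\[
 \omega\colon\cT_X\longrightarrow\cO_X(D_5+D_6)
\]
which is surjective at the generic points of $D_5$ and $D_6$. So the reflexive hull of its image is $\cO_X(D_5+D_6-Z)$, where $Z$ is an effective Weil divisor containing neither $D_5$ nor $D_6$.

Suppose that $\mu_3<11$. By Proposition~\ref{prop.km} we have $\mu_3\ge0$ and
\[
 \mu_2=q-\mu_1-\mu_3>\frac q2-11>11.
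\]
Hence the Harder--Narasimhan filtration of $\cT_X$ has a member $\mathcal F$ of rank $2$, all of whose factors have slope greater than $11$. The target of $\omega$ has slope $11$, so $\omega(\mathcal F)=0$. The image of $\omega$ is then isomorphic to $\cT_X/\mathcal F$, which is torsion-free of rank $1$ and degree $\mu_3$. Thus $0<\deg Z=11-\mu_3\le11$. By Lemma~\ref{lem.small}, $Z$ contains $D_5$ or $D_6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
If the theorem fails, Lemma~\ref{lem.reduction} gives an $X$ as in Setting~\ref{setting} with $q\ge62$. Then $q\ge67$ and $\mu_3\ge11$ by Lemmas~\ref{lem.small} and~\ref{lem.log}. As $\mu_3\le q/3$, we also have $q/2-\mu_3\ge q/6>11$. It follows that $\mu_3(q/2-\mu_3)\ge11(q/2-11)$. Now Theorem~\ref{thm.basket} and \eqref{eq.km} give
\[
 1361=\frac{c_2(X)\cdot c_1(X)}d\ge\frac{67^2}4+11\Bigl(\frac{67}2-11\Bigr)=1369.75,
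\]
a contradiction.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[JL25a]{JL1} C.~Jiang and H.~Liu, \emph{An effective upper bound for Fano indices of canonical Fano threefolds, I}, arXiv:2505.19541.

\bibitem[JL25b]{JL2} C.~Jiang and H.~Liu, \emph{A canonical Fano threefold has Fano index $\le66$}, arXiv:2508.16364.

\bibitem[JLL25]{JLL} C.~Jiang, H.~Liu, and J.~Liu, \emph{Optimal upper bound for degrees of canonical Fano threefolds of Picard number one}, arXiv:2501.16632.

\bibitem[Kaw88]{Ka88} Y.~Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. (2) \textbf{127} (1988), 93--163.

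\bibitem[Kaw92]{Ka92} Y.~Kawamata, \emph{Boundedness of $\mathbb Q$-Fano threefolds}, Contemp. Math. \textbf{131}, Part~3, Amer. Math. Soc., 1992, 439--445.

\bibitem[KMM87]{KMM} Y.~Kawamata, K.~Matsuda, and K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 283--360.

\bibitem[Kol96]{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Liu26]{Liu} H.~Liu, \emph{Kawamata--Miyaoka type inequality for varieties with nef anticanonical divisor}, arXiv:2608.26597.

\bibitem[LL25]{LL} H.~Liu and J.~Liu, \emph{Kawamata--Miyaoka type inequality for $\mathbb Q$-Fano varieties with canonical singularities}, J. Reine Angew. Math. (2025).

\bibitem[MS78]{MS} S.~Mori and H.~Sumihiro, \emph{On Hartshorne's conjecture}, J. Math. Kyoto Univ. \textbf{18} (1978), 523--533.

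\bibitem[Pro10]{Pr} Yu.~Prokhorov, \emph{$\mathbb Q$-Fano threefolds of large Fano index, I}, Doc. Math. \textbf{15} (2010), 843--872.

\bibitem[Rei87]{Re} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part~1, Amer. Math. Soc., 1987, 345--414.

\bibitem[Suz04]{Su} K.~Suzuki, \emph{On Fano indices of $\mathbb Q$-Fano $3$-folds}, Manuscripta Math. \textbf{114} (2004), 229--246.

\bibitem[Wah83]{Wahl} J.~Wahl, \emph{A cohomological characterization of $\mathbb P^n$}, Invent. Math. \textbf{72} (1983), 315--322.

\bibitem[Wan23]{Wang} C.~Wang, \emph{Fano varieties with conjecturally largest Fano index}, arXiv:2308.06563.

\end{thebibliography}

\end{document}
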